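\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Fix}{Fix}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\begin{document}
\title{Last-iterate convergence rates for randomized\\ projection, gradient and fixed point algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Deterministic gradient and Krasnosel'ski\u{\i}--Mann iterations reduce their natural error measures at the dimension-free rate $O(1/k)$, without any error bound. For their randomized versions with a constant stepsize, this rate is easy to obtain on average over the iterates, but the behavior of the last iterate has remained open. The best bounds we know of are $O(k^{-1/2})$ for random projections onto convex sets and for stochastic gradient descent with stepsize $1/L$ under interpolation, and about $O(k^{-0.751})$ for the randomized Kaczmarz method. We determine the optimal exponent for three nested classes of operators. For affine projections and convex quadratics, the last iterate has the optimal rate $\Theta(1/k)$, with constant $3$ for the unit stepsize. For projections onto convex sets, proximal maps and gradient steps, the squared residual is $O(\log^2k/k)$ and the objective gap is $O(\log^3k/k)$ for every stable constant stepsize. Drawing the relaxation parameter uniformly from $[0,1]$ removes these logarithms. For general firmly nonexpansive operators the deterministic rate is lost: the worst case is $\Theta(k^{-1/2})$, already for two linear maps. The proofs compare a run with a copy of itself from which some steps have been deleted, and they cover sampling with and without replacement. We give applications to the Kaczmarz method, coordinate descent, error bounds, continual learning and stochastic gradient descent with noise.
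\end{abstract}

\section{Introduction}

Many large problems are solved by visiting one equation, one constraint or one data point at a time, chosen at random. Each step is then far cheaper than a step of the corresponding deterministic method. A basic question is whether this saving is paid for by a worse rate of convergence.

To make the question concrete, consider the randomized Kaczmarz method \cite{SV} for a consistent system $Ax=b$. It projects the current point onto the solution set of a random equation. A one-line telescoping argument shows that the mean of $\E\|Ax^t-b\|^2$ over $t=0,\dots,k$ is at most $\|A\|_F^2\|x^0-x^*\|^2/(k+1)$, however badly $A$ is conditioned. For gradient descent on $\|Ax-b\|^2$, such a bound passes to the last iterate because the residual decreases monotonically. The Kaczmarz residual is not monotone, even in expectation, and it is the last iterate that one returns in practice. The same difficulty arises for random projections onto convex sets \cite{Nedic}, for stochastic gradient descent (SGD) on interpolating models, and for the random Krasnosel'ski\u{\i}--Mann method (RKMM) \cite{HLS}, which contains all of these.

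Yang, Jiang, Liu and Yue \cite{YJLY} recently studied this \emph{rate preservation} question for a class of monotone randomized algorithms that includes RKMM. Their framework has two progress measures, a monotone one $h$ and a residual $g$. Under general error bounds they show that $h(x^k)$ and $x^k$ converge at the deterministic rates. For the residual they prove $g(x^k)\to0$. For RKMM, however, $h$ is the squared distance to the solution set. It cannot be evaluated, and without an error bound it has no rate at all. The residual can be evaluated, and it is the quantity for which deterministic methods have a universal rate. We therefore ask whether randomization preserves that rate.

This question has received much attention in learning theory, where it governs forgetting in continual learning \cite{EMWSS}. For unit steps, the dimension-free bound $O(k^{-1/4})$ was proved in \cite{ELSSKSS} and improved to $O(k^{-1/2})$ in \cite{ASSK}. For quadratics it was further improved to $O(k^{-3/4-\vartheta})$, with $\vartheta\ge0.001$, in \cite{DD}. The available lower bound has order $1/k$.

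Our contributions are as follows. Table~\ref{tab} summarizes them for the unit stepsize.
\begin{itemize}
\item For affine projections, and more generally for convex quadratics, the expected loss at the last iterate is at most three times its mean over the run (Theorem~\ref{thm:quad}). This gives the optimal $O(1/k)$ rate for the Kaczmarz method, for continual linear regression, and for the squared gradient norm in randomized coordinate descent on quadratics.

\item For projections onto arbitrary closed convex sets, proximal maps and gradient steps, the last iterate has rate $1/k$ up to logarithms for every stable constant stepsize (Theorem~\ref{thm:grad}). In particular, the factor $k^{\eta L/2}$ in the existing bound for SGD with stepsize $\eta$ is not needed. For $\eta\le1/L$ this remains true without interpolation (Theorem~\ref{thm:sgd}).

\item In the same nonlinear setting, uniformly random relaxation gives exactly $O(1/k)$, with no knowledge of the horizon (Theorem~\ref{thm:rand}).

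\item For general firmly nonexpansive operators, the worst-case rate is $\Theta(k^{-1/2})$, whereas the deterministic iteration has rate $O(1/k)$ (Theorem~\ref{thm:gen}). Rate preservation for the residual thus depends on the presence of a convex potential.
\end{itemize}
We do not know whether a logarithmic factor is necessary in Theorem~\ref{thm:grad}. The exponent of $k$ is optimal in all three classes.

\begin{table}[h]
\centering
\begin{tabular}{llll}
\toprule
Operators & Earlier upper bound & New upper bound & Lower bound\\
\midrule
Quadratic type & $k^{-3/4-\vartheta}$ \cite{DD} & $k^{-1}$ & $k^{-1}$\\
Gradient type & $k^{-1/2}$ \cite{ASSK} & $k^{-1}\log^2k$ & $k^{-1}$\\
Firmly nonexpansive & --- & $k^{-1/2}$ & $k^{-1/2}$ (new)\\
\bottomrule
\end{tabular}
\caption{Order of the expected squared residual at the last iterate.}
\label{tab}
\end{table}

\subsection{Notation}
We write $\|\cdot\|$ and $\ip{\cdot}{\cdot}$ for the Euclidean norm and inner product on $\R^d$. For a positive semidefinite matrix $M$, we put $\ip xy_M=\ip{x}{My}$ and $\|x\|_M^2=\ip xx_M$. A function is $L$-smooth if its gradient is $L$-Lipschitz. Throughout, $\lambda_k=\log_2(k+1)$.

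\section{Problem Setup and Preliminaries}

\subsection{The algorithm and three classes of operators}

Let $\{T_i\}_{i\in I}$ be a family of maps on $\R^d$, jointly measurable in $(i,x)$, and let $r_i=\Id-T_i$. We seek a point of $F=\bigcap_{i\in I}\Fix T_i$. Given a deterministic $x^0$, a relaxation parameter $\beta\in(0,2)$ and random indices $i_0,i_1,\dots$, RKMM generates
\begin{equation}\label{eq:rkmm}
x^{t+1}=S_{i_t}(x^t),\qquad S_i:=\Id-\beta r_i .
\end{equation}

\begin{assumption}[Operators and sampling]\label{as:basic}
The set $F$ is nonempty, and each $T_i$ is firmly nonexpansive, that is,
\begin{equation}\label{eq:fne}
\ip{r_i(x)-r_i(y)}{x-y}\ge\|r_i(x)-r_i(y)\|^2\qquad\forall x,y\in\R^d .
\end{equation}
For the horizon $k$ under consideration, $(i_0,\dots,i_k)$ is exchangeable: its law is invariant under permutations of the positions.
\end{assumption}

Exchangeability holds for i.i.d.\ sampling from any distribution. It also holds for uniform sampling without replacement from a finite family with more than $k$ members.

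\begin{assumption}[Gradient type]\label{as:grad}
For each $i$, $r_i=\nabla f_i$, where $f_i$ is convex and $1$-smooth with $\min f_i=0$.
\end{assumption}

\begin{assumption}[Quadratic type]\label{as:quad}
Assumption~\ref{as:grad} holds and each $f_i$ is a quadratic function.
\end{assumption}

Under Assumption~\ref{as:grad}, condition \eqref{eq:fne} is automatic, and $F$ is the set of common minimizers of the $f_i$.

\begin{example}\label{ex:classes}
The projection onto a closed convex set $C_i$ is of gradient type, with $f_i=\frac12\dist^2(\cdot,C_i)$. It is of quadratic type when $C_i$ is affine. The proximal map of a closed convex function that attains its minimum is of gradient type, with $f_i$ the Moreau envelope minus its minimum \cite{BC}. Finally, SGD with stepsize $\eta\in(0,2/L)$ on convex $L$-smooth losses $\ell_i$ with a common minimizer is \eqref{eq:rkmm} with $f_i=(\ell_i-\min\ell_i)/L$ and $\beta=\eta L$.
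\end{example}

The set $F$ is closed and convex. Let $x^*$ be the projection of $x^0$ onto $F$, and put
\[
R=\|x^0-x^*\|,\qquad \gamma=\beta(2-\beta),\qquad \kappa=\max\Big\{1,\frac1{2-\beta}\Big\}.
\]
For $\beta=1$ we have $\gamma=\kappa=1$. We study the expected squared residual and, under Assumption~\ref{as:grad}, the expected loss:
\[
a_t=\E\|r_{i_t}(x^t)\|^2,\qquad u_t=\E f_{i_t}(x^t).
\]
For i.i.d.\ uniform sampling from $m$ operators, the residual $g=\max_i\|r_i\|^2$ of \cite{YJLY} satisfies $a_t\le\E g(x^t)\le ma_t$.

\subsection{Auxiliaries}

A convex $1$-smooth function $f$ satisfies \cite[Theorem~2.1.5]{Nesterov}
\begin{equation}\label{eq:interp}
f(y)\ge f(x)+\ip{\nabla f(x)}{y-x}+\tfrac12\|\nabla f(x)-\nabla f(y)\|^2\qquad\forall x,y .
\end{equation}
Under Assumption~\ref{as:grad} this gives $\|\nabla f_i\|^2\le2f_i$, so $a_t\le2u_t$.

\begin{lemma}\label{lem:basic}
Suppose that Assumption~\ref{as:basic} holds, and let $x,y\in\R^d$ and $i\in I$.
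\begin{enumerate}[label=(\roman*)]
\item We have $\|S_i(x)-S_i(y)\|^2\le\|x-y\|^2-\gamma\|r_i(x)-r_i(y)\|^2$. Consequently, $\sum_{t=0}^ka_t\le R^2/\gamma$.
\item Under Assumption~\ref{as:grad},
\begin{align}
\|S_i(x)-x^*\|^2&\le\|x-x^*\|^2-(2\beta/\kappa)f_i(x),\label{eq:toopt}\\
\|S_i(x)-y\|^2&\le\|x-y\|^2+2\beta\kappa f_i(y).\label{eq:toany}
\end{align}
Consequently, $\sum_{t=0}^ku_t\le\kappa R^2/(2\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), expand the square and use \eqref{eq:fne}. Then take $y=x^*$ and telescope.

For (ii), write $p=\nabla f_i(x)$ and $q=\nabla f_i(y)$. By \eqref{eq:interp},
\begin{equation}\label{eq:onestep}
\|x-\beta p-y\|^2-\|x-y\|^2\le2\beta\big(f_i(y)-f_i(x)\big)-\beta\|p-q\|^2+\beta^2\|p\|^2 .
\end{equation}
For $y=x^*$, the right side is $-2\beta f_i(x)+\beta(\beta-1)\|p\|^2$. Since $\|p\|^2\le2f_i(x)$, this is at most $-2\beta\min\{1,2-\beta\}f_i(x)$, which proves \eqref{eq:toopt}. For general $y$, the same bound on $\|p\|^2$ shows that the right side of \eqref{eq:onestep} is at most
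\[
2\beta f_i(y)-\beta\big[(2-\beta)\|p\|^2-2\ip pq+\|q\|^2\big]\le2\beta f_i(y)+\beta\Big(\frac1{2-\beta}-1\Big)\|q\|^2 .
\]
Now $\|q\|^2\le2f_i(y)$ gives \eqref{eq:toany}. The bound on $\sum_tu_t$ follows by telescoping \eqref{eq:toopt}.
\end{proof}

By Lemma~\ref{lem:basic}(i), every composition of the maps $S_i$ sends $x^0$ into the closed ball of radius $R$ about $x^*$. Hence all random variables in Section~\ref{sec:main} are bounded.

\section{Deterministic Benchmark Rates}

The deterministic counterpart of \eqref{eq:rkmm} uses all operators at once:
\begin{equation}\label{eq:det}
z^{t+1}=z^t-\beta\bar r(z^t),\qquad z^0=x^0,\qquad \bar r(x):=\E\,r_{i_0}(x).
\end{equation}
Under Assumption~\ref{as:grad}, this is gradient descent on $\bar f=\E f_{i_0}$. The following bounds are classical.

\begin{proposition}\label{prop:det}
Under Assumption~\ref{as:basic}, $\|\bar r(z^k)\|^2\le R^2/(\gamma(k+1))$. Under Assumption~\ref{as:grad} as well, $\bar f(z^k)\le\kappa R^2/(2\beta(k+1))$.
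\end{proposition}

\begin{proof}
By Jensen's inequality, $\bar r$ satisfies \eqref{eq:fne}, so Lemma~\ref{lem:basic} bounds the sums of both sequences. The first sequence is non-increasing because $\Id-\beta\bar r$ is nonexpansive. The second is non-increasing by the descent lemma.
\end{proof}

The order $1/k$ cannot be improved, with or without randomization.

\begin{example}[A matching instance]\label{ex:lower}
Fix $k\ge1$ and put $p=1/(k+1)$. In $\R^2$, project onto the line $\{x_1=0\}$ with probability $p$ and onto $\{x_2=0\}$ otherwise, independently at each step. Take $x^0=(1,0)$ and $\beta=1$. Then $R=1$ and
\[
a_k=p(1-p)^k\ge\frac1{e(k+1)},\qquad 2\bar f(z^k)=p(1-p)^{2k}\ge\frac1{e^2(k+1)} .
\]
\end{example}

\section{Existing Methods and Their Limitations}

\subsection{Summability and error bounds}
Lemma~\ref{lem:basic} gives the rate $O(1/k)$ for the best iterate and for a uniformly chosen one. Guarantees of this kind hold for stochastic Krasnosel'ski\u{\i}--Mann iterations under much weaker noise assumptions \cite{CCP}. They do not prevent a fixed fraction of $\sum_ta_t$ from being concentrated near time $k$. An error bound gives a rate for $\E\dist^2(x^k,F)$, as in \cite{YJLY}, and hence for $a_k\le\E\dist^2(x^k,F)$. That estimate depends on the error bound modulus, and under a H\"olderian modulus it loses a full power of $k$ (see Example~\ref{ex:holder}).

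\subsection{Comparison with earlier iterates}
The standard route to last-iterate bounds compares the run with its own earlier iterates \cite{SZ}, or with weighted averages of them \cite{ZG}. For gradient-type operators, it bounds $u_k$ by a term of order $1/k$ plus a multiple of $\sum_{t<k}a_t/(k-t)$. Substituting $a_t\le2u_t$ gives a recursion whose solution loses a power of $k$. The sharpest result of this type that we know is that of Attia, Schliserman, Sherman and Koren \cite{ASSK}. Under interpolation, it gives the order $k^{-1+\beta/2}$ for fixed $\beta$; see also \cite{GCKP}. The polynomial loss disappears if the stepsize is reduced to order $1/\log k$ \cite{VPF,ASSK} or follows a decreasing schedule tuned to the horizon \cite{LASSKSE}. Neither remedy applies to methods that perform exact projections.

\subsection{Second-moment recursions}
In the quadratic case, Derezi\'nski and Dong \cite{DD} bound the second moments through a deterministic recursion and obtain the exponent $3/4+\vartheta$. They observe that their framework appears to stop near $0.753$. Their theorem allows independent random matrices that share only their mean, which is weaker than an i.i.d.\ assumption. Our arguments use the additional fact that the whole sampling law is the same at every step.

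\section{Main Results}\label{sec:main}

All our upper bounds start from one observation. If $h$ steps are deleted from a run of length $t+h$, what remains has the law of a run of length $t$. The dependence of $a_t$ on \emph{time} can therefore be controlled by the sensitivity of a run to the \emph{deletion of steps}. Couplings of this kind are familiar from algorithmic stability \cite{BE,HRS} and from sampling without replacement \cite{NJN}, where they compare empirical and population losses. Here they compare two different times.

\subsection{A time-shift inequality}

\begin{proposition}\label{prop:shift}
Suppose that Assumption~\ref{as:basic} holds. For all integers $s\ge0$ and $h\ge1$ with $s+h\le k$,
\begin{equation}\label{eq:shift}
\gamma\sum_{t=s}^{k-h}\big(\sqrt{a_{t+h}}-\sqrt{a_t}\big)^2\le\E\|x^{s+h}-x^s\|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Delete the steps $s,\dots,s+h-1$. That is, put $y^s=x^s$ and $y^{t+1}=S_{i_{t+h}}(y^t)$ for $s\le t\le k-h$. The points $x^{t+h}$ and $y^t$ are moved by the same operator, so Lemma~\ref{lem:basic}(i) telescopes to
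\begin{equation}\label{eq:pathshift}
\gamma\sum_{t=s}^{k-h}\|r_{i_{t+h}}(x^{t+h})-r_{i_{t+h}}(y^t)\|^2\le\|x^{s+h}-x^s\|^2 .
\end{equation}
The pair $(y^t,i_{t+h})$ is built from the $t+1$ indices $i_0,\dots,i_{s-1},i_{s+h},\dots,i_{t+h}$ in the same way as $(x^t,i_t)$ is built from $i_0,\dots,i_t$. By exchangeability, the two pairs have the same law. The two random vectors in the $t$-th term of \eqref{eq:pathshift} therefore have $L^2$ norms $\sqrt{a_{t+h}}$ and $\sqrt{a_t}$. Take expectations and apply the reverse triangle inequality in $L^2$.
\end{proof}

The strength of \eqref{eq:shift} is that $s$ is free. We may place the deletion at any early time at which the run moves slowly, and the inequality then controls all later times.

\subsection{Convergence analysis for gradient-type operators}

\begin{theorem}\label{thm:grad}
Suppose that Assumptions~\ref{as:basic} and~\ref{as:grad} hold. For every $\beta\in(0,2)$,
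\begin{align}
a_k&\le\frac{(2+\kappa\lambda_k)^2}{\gamma}\cdot\frac{R^2}{k+1},\label{eq:grad-a}\\
u_k&\le\Big(\frac\kappa\beta+\kappa\lambda_k(2+\kappa\lambda_k)^2\Big)\frac{R^2}{k+1}.\label{eq:grad-u}
\end{align}
\end{theorem}

The proof uses two lemmas on real sequences. The first converts control of all time shifts into a pointwise bound. The second transfers a bound on residuals to function values.

\subsubsection{From time shifts to pointwise bounds}

The next lemma is a discrete form of the borderline Besov embedding in one variable.

\begin{lemma}\label{lem:dyadic}
Let $s\le k/2$ and $B\ge0$. Suppose that real numbers $b_s,\dots,b_k$ satisfy
\[
\sum_{t=s}^{k-h}(b_{t+h}-b_t)^2\le hB^2\qquad\text{for }1\le h\le k-s .
\]
Then
\[
b_k\le2\Big(\frac1{k+1}\sum_{t=s}^kb_t^2\Big)^{1/2}+\frac{\lambda_kB}2 .
\]
\end{lemma}

\begin{proof}
Let $J=\lfloor\log_2(k-s+1)\rfloor$. Then $J\le\lambda_k$ and $2^J\ge(k+1)/4$. For $0\le j\le J$, let $m_j$ be the mean of the last $2^j$ terms of the sequence. For $j<J$ and $h=2^j$, the Cauchy--Schwarz inequality gives
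\[
m_j-m_{j+1}=\frac1{2h}\sum_{t=k-2h+1}^{k-h}(b_{t+h}-b_t)\le\frac{\sqrt h\cdot\sqrt h\,B}{2h}=\frac B2 .
\]
Hence $b_k=m_0\le m_J+JB/2$. Finally, $m_J^2\le2^{-J}\sum_{t=s}^kb_t^2$.
\end{proof}

\subsubsection{From residuals to function values}

The following is the suffix-averaging argument of Shamir and Zhang \cite{SZ}.

\begin{lemma}\label{lem:suffix}
Let $D\ge0$, and let $u_0,\dots,u_k\ge0$ satisfy $\sum_{t=s}^k(u_t-u_s)\le(k-s+1)D$ whenever $k/2\le s\le k$. Then
\[
u_k\le\frac2{k+1}\sum_{t=0}^ku_t+\lambda_kD .
\]
\end{lemma}

\begin{proof}
Let $\bar u_m$ be the mean of the last $m$ terms, and let $N=\lfloor k/2\rfloor+1\ge(k+1)/2$. For $1\le m<N$, the hypothesis with $s=k-m$ reads $\bar u_{m+1}\le u_{k-m}+D$. Hence
\[
m\bar u_m=(m+1)\bar u_{m+1}-u_{k-m}\le m\bar u_{m+1}+D .
\]
It follows that $u_k=\bar u_1\le\bar u_N+D\sum_{m=1}^{N-1}1/m$. The last sum is at most $\log_2N\le\lambda_k$, because $1/m\le\log_2(1+1/m)$.
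\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:grad}}

By Lemma~\ref{lem:basic}(ii), there is a deterministic time $s\le k/2$ with $u_s\le\kappa R^2/(\beta(k+1))$. The point $x^s$ depends only on $i_0,\dots,i_{s-1}$, so exchangeability gives $\E f_{i_t}(x^s)=u_s$ for $s\le t\le k$. Apply \eqref{eq:toany} with $y=x^s$ at the steps $t=s,\dots,s+h-1$ to obtain
\begin{equation}\label{eq:diffusive}
\E\|x^{s+h}-x^s\|^2\le2\beta\kappa\,h\,u_s\le\frac{2\kappa^2R^2}{k+1}\,h .
\end{equation}
The right side grows like $h$ rather than $h^2$, and this is what the convex potential provides.

By \eqref{eq:diffusive} and Proposition~\ref{prop:shift}, the sequence $b_t=\sqrt{a_t}$ satisfies the hypothesis of Lemma~\ref{lem:dyadic} with $B^2=2\kappa^2R^2/(\gamma(k+1))$. Since $\sum_ta_t\le R^2/\gamma$,
\[
\sqrt{a_k}\le\Big(2+\frac{\kappa\lambda_k}{\sqrt2}\Big)\frac R{\sqrt{\gamma(k+1)}},
\]
which proves \eqref{eq:grad-a}.

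Initial segments of an exchangeable sequence are exchangeable, so \eqref{eq:grad-a} also holds at all earlier times. In particular,
\[
a_t\le A:=\frac{2(2+\kappa\lambda_k)^2R^2}{\gamma(k+1)}\qquad\text{for }k/2\le t\le k .
\]
Now take any $s$ with $k/2\le s\le k$. For $s\le t\le k$, convexity gives
\begin{equation}\label{eq:regret}
\|x^{t+1}-x^s\|^2\le\|x^t-x^s\|^2-2\beta\big(f_{i_t}(x^t)-f_{i_t}(x^s)\big)+\beta^2\|\nabla f_{i_t}(x^t)\|^2 .
\end{equation}
Summing over $t$ and taking expectations verifies the hypothesis of Lemma~\ref{lem:suffix} with $D=\beta A/2$. That lemma, Lemma~\ref{lem:basic}(ii) and the inequality $\beta/\gamma\le\kappa$ yield \eqref{eq:grad-u}. \qed

\subsection{The optimal rate for quadratic-type operators}

In the quadratic case, the effects of deleting the individual steps can be added up. Their sum obeys a stable recursion of its own, and no logarithm is lost.

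\begin{theorem}\label{thm:quad}
Suppose that Assumptions~\ref{as:basic} and~\ref{as:quad} hold. For every $\beta\in(0,2)$,
\[
u_k\le\frac{2+\beta}{2-\beta}\cdot\frac1{k+1}\sum_{t=0}^ku_t,
\qquad
a_k\le2u_k\le\frac{2+\beta}{\beta(2-\beta)^2}\cdot\frac{R^2}{k+1}.
\]
In particular, $a_k\le2u_k\le3R^2/(k+1)$ when $\beta=1$.
\end{theorem}

\begin{proof}
Translate so that $x^*=0$. Then $f_{i_t}(x)=\frac12\|x\|_{M_t}^2$ for a random symmetric matrix $M_t$, determined by $i_t$, with $0\preceq M_t\preceq\Id$. The iteration is $x^{t+1}=(\Id-\beta M_t)x^t$. Put
\[
e_t=2u_t=\E\|x^t\|_{M_t}^2,\qquad X=\sum_{t=0}^ke_t .
\]
Since $M_t^2\preceq M_t$, we have $\|x^{t+1}\|^2\le\|x^t\|^2-\gamma\|x^t\|_{M_t}^2$. Thus $X\le R^2/\gamma$.

For $s<t$, let $x^{t,s}$ be the point obtained from $x^0$ by performing the steps $0,\dots,t-1$ except step $s$. Define
\[
v^t=\sum_{s=0}^{t-1}(x^t-x^{t,s}),\qquad w^t=x^t+v^t,
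\]
with $v^0=0$. For $t\le k$, exchangeability gives $\E\|x^{t,s}\|_{M_t}^2=e_{t-1}$. Convexity gives
\[
\|x^t\|_{M_t}^2-\|x^{t,s}\|_{M_t}^2\le2\ip{x^t}{x^t-x^{t,s}}_{M_t}.
\]
Summing over $s$, we obtain $t(e_t-e_{t-1})\le2\E\ip{x^t}{v^t}_{M_t}$. We next sum over $t$, using the identity
\begin{equation}\label{eq:abel}
\sum_{t=1}^kt(e_t-e_{t-1})=(k+1)e_k-\sum_{t=0}^ke_t .
\end{equation}
With $C:=\sum_{t=0}^k\E\ip{x^t}{w^t}_{M_t}$, the result is
\begin{equation}\label{eq:quad1}
(k+1)e_k\le X+2(C-X)=2C-X .
\end{equation}

It remains to bound $C$. For $s<t$, linearity gives $x^{t+1}-x^{t+1,s}=(\Id-\beta M_t)(x^t-x^{t,s})$. Also, $x^{t+1}-x^{t+1,t}=-\beta M_tx^t$. Adding these identities gives
\[
v^{t+1}=v^t-\beta M_tw^t .
\]
Using $v^t=w^t-x^t$ and $M_t^2\preceq M_t$, we deduce
\[
\|v^{t+1}\|^2\le\|v^t\|^2-\gamma\|w^t\|_{M_t}^2+2\beta\ip{x^t}{w^t}_{M_t}.
\]
Since $v^0=0$, the quantity $W:=\sum_{t=0}^k\E\|w^t\|_{M_t}^2$ satisfies $0\le\gamma W\le2\beta C$. By the Cauchy--Schwarz inequality, $C^2\le XW\le2\beta XC/\gamma$. Hence $C\le2X/(2-\beta)$, and \eqref{eq:quad1} gives
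\[
(k+1)e_k\le\frac{2+\beta}{2-\beta}\,X .
\]
Both assertions follow.
\end{proof}

By Example~\ref{ex:lower}, the constant $3$ cannot be replaced by a number below $1/e$.

\subsection{Removing the logarithms by random relaxation}

For nonlinear operators, deleting a step is a large perturbation of that step. If the relaxation parameter is random, then deleting a small fraction of the steps has the same law as shortening every step slightly. The latter perturbation is much easier to control.

\begin{theorem}\label{thm:rand}
Suppose that Assumptions~\ref{as:basic} and~\ref{as:grad} hold. Replace \eqref{eq:rkmm} by
\[
x^{t+1}=x^t-\beta_t\nabla f_{i_t}(x^t),
\]
where the $\beta_t$ are i.i.d.\ uniform on $[0,1]$ and independent of the indices. Then
\[
u_k\le\frac73\cdot\frac1{k+1}\sum_{t=0}^ku_t\le\frac{7R^2}{3(k+1)} .
\]
\end{theorem}

\begin{proof}
Inequality \eqref{eq:toopt} with $\beta=\beta_t$ and $\kappa=1$, together with $\E\beta_t=1/2$, gives $\sum_{t=0}^ku_t\le R^2$.

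Fix $\varepsilon\in(0,1)$, and define
\[
\beta_t'=\frac{\max\{\beta_t-\varepsilon,0\}}{1-\varepsilon},\qquad\delta_t=\beta_t-\beta_t'\ge0 .
\]
Direct integration gives $\E\delta_t=\varepsilon/2$ and $\E\delta_t^2=\varepsilon^2/3$. Let $y^0=x^0$ and $y^{t+1}=y^t-\beta_t'\nabla f_{i_t}(y^t)$, and put $u_t'=\E f_{i_t}(y^t)$. The variable $\beta_t'$ vanishes with probability $\varepsilon$ and is otherwise uniform on $[0,1]$. Conditioning on the set of nonzero steps and using exchangeability, we find, for $1\le t\le k$ and $\varepsilon\downarrow0$,
\begin{equation}\label{eq:thin}
u_t'=\sum_{j=0}^t\binom tj(1-\varepsilon)^j\varepsilon^{t-j}u_j=u_t-\varepsilon t(u_t-u_{t-1})+O(\varepsilon^2).
\end{equation}
Moreover, $u_0'=u_0$.

Write $f=f_{i_t}$, $p=\nabla f(x^t)$, $q=\nabla f(y^t)$ and $\Delta^t=x^t-y^t$. Applying \eqref{eq:interp} in both directions gives
\[
2\ip{\beta_tp-\beta_t'q}{\Delta^t}\ge2\delta_t\big(f(x^t)-f(y^t)\big)+(\beta_t+\beta_t')\|p-q\|^2 .
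\]
Since $\beta_tp-\beta_t'q=\beta_t'(p-q)+\delta_tp$ and $\beta_t'\le\beta_t\le1$, we also have
\[
\|\beta_tp-\beta_t'q\|^2\le2(\beta_t')^2\|p-q\|^2+2\delta_t^2\|p\|^2\le(\beta_t+\beta_t')\|p-q\|^2+4\delta_t^2f(x^t).
\]
Therefore,
\[
\|\Delta^{t+1}\|^2\le\|\Delta^t\|^2-2\delta_t\big(f(x^t)-f(y^t)\big)+4\delta_t^2f(x^t).
\]
Here $\delta_t$ is independent of $(x^t,y^t,i_t)$, and $\Delta^0=0$. Taking expectations and summing yields
\[
\sum_{t=0}^k(u_t-u_t')\le\frac{4\varepsilon}3\sum_{t=0}^ku_t .
\]
Divide by $\varepsilon$, let $\varepsilon\downarrow0$, and use \eqref{eq:thin}. We obtain $\sum_{t=1}^kt(u_t-u_{t-1})\le\frac43\sum_{t=0}^ku_t$. Identity \eqref{eq:abel}, applied to the $u_t$, completes the proof.
\end{proof}

\subsection{Failure of rate preservation for general operators}

Without a potential, the diffusive estimate \eqref{eq:diffusive} is unavailable. Proposition~\ref{prop:shift} with $h=1$ still gives a rate, and that rate is sharp.

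\begin{theorem}\label{thm:gen}
The following statements hold.
\begin{enumerate}[label=(\roman*)]
\item Under Assumption~\ref{as:basic},
\[
a_k\le\frac{R^2}{\gamma(k+1)}+\frac{2\beta R^2}{\gamma^{3/2}\sqrt{k+1}} .
\]
\item For every $k\ge1$, there are two linear firmly nonexpansive maps on $\R^{k+1}$ and a starting point with $R=1$ such that RKMM with $\beta=1$ and i.i.d.\ uniform sampling satisfies
\[
a_k\ge\E\|\bar r(x^k)\|^2\ge\frac1{32\sqrt k}.
\]
\end{enumerate}
\end{theorem}

On the instance in (ii), the deterministic iteration \eqref{eq:det} has $\|\bar r(z^k)\|^2\le1/(k+1)$ by Proposition~\ref{prop:det}. The same residual is thus larger by a factor of order $\sqrt k$ after randomization.

\begin{proof}
(i) Choose $s\le k$ with $a_s\le R^2/(\gamma(k+1))$. We may assume $s<k$. Put $b_t=\sqrt{a_t}$. Since $\E\|x^{s+1}-x^s\|^2=\beta^2a_s$, Proposition~\ref{prop:shift} gives $\sum_{t=s}^{k-1}(b_{t+1}-b_t)^2\le\beta^2a_s/\gamma$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:basic}(i),
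\[
a_k-a_s=\sum_{t=s}^{k-1}(b_{t+1}-b_t)(b_{t+1}+b_t)\le\frac{\beta\sqrt{a_s}}{\sqrt\gamma}\cdot\frac{2R}{\sqrt\gamma}.
\]
Inserting the bound on $a_s$ proves (i).

(ii) We use an averaged shift, a standard test case for fixed point iterations, and attach a random sign at its end. Let $\mathbf e_0,\dots,\mathbf e_k$ be the standard basis of $\R^{k+1}$, and let $n=k-1$. Define linear maps $N_\pm$ by
\[
N_\pm\mathbf e_j=\mathbf e_{j+1}\ \ (0\le j<n),\qquad N_\pm\mathbf e_n=\pm\mathbf e_k,\qquad N_\pm\mathbf e_k=0 .
\]
They are nonexpansive and nilpotent. Hence $T_\pm=(\Id+N_\pm)/2$ are firmly nonexpansive and $F=\{0\}$.

Let $p_j=2^{-n}\binom nj$ for $0\le j\le n$, and start from $x^0=\|p\|^{-1}\sum_{j=0}^np_j\mathbf e_j$. The coordinates $0,\dots,n$ evolve deterministically by $x_j^{t+1}=(x_j^t+x_{j-1}^t)/2$, where $x_{-1}^t:=0$. Consequently, $x_n^n=\sum_jp_jx_{n-j}^0=\|p\|$. The standard estimate of the central binomial coefficient gives
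\[
\|p\|^2=4^{-n}\binom{2n}n\ge\frac1{2\sqrt k}.
\]
The last coordinate satisfies $x_k^k=(x_k^n\pm x_n^n)/2$, with a fair sign independent of $x^n$. Thus $\E(x_k^k)^2\ge\|p\|^2/4$. The last coordinate of $\bar r(x)$ equals $x_k/2$, so $\E\|\bar r(x^k)\|^2\ge\|p\|^2/16\ge1/(32\sqrt k)$. Finally, $a_k\ge\E\|\bar r(x^k)\|^2$ by Jensen's inequality.
\end{proof}

\section{Applications}

\subsection{Randomized Kaczmarz method and coordinate descent}

\begin{corollary}\label{cor:kacz}
Let $Ax=b$ be a consistent system with solution $x^*$. The randomized Kaczmarz method, with rows sampled independently in proportion to their squared norms, satisfies
\[
\E\|Ax^k-b\|^2\le\frac{3\|A\|_F^2\,\|x^0-x^*\|^2}{k+1}.
\]
\end{corollary}

\begin{proof}
For this sampling, $a_k=\E\|Ax^k-b\|^2/\|A\|_F^2$. Apply Theorem~\ref{thm:quad} with $\beta=1$.
\end{proof}

Example~\ref{ex:lower} is a Kaczmarz run with $A=\operatorname{diag}(\sqrt p,\sqrt{1-p})$. The bound is therefore optimal up to a factor $3e$.

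\begin{corollary}\label{cor:rcd}
Let $P(x)=\frac12\ip x{Hx}-\ip bx$, where $H\succeq0$ has a positive diagonal and $P$ attains its minimum $P^*$. Coordinate descent with exact steps and i.i.d.\ uniform sampling satisfies
\[
\E\sum_{i=1}^d\frac{(\partial_iP(x^k))^2}{H_{ii}}\le\frac{6d\,(P(x^0)-P^*)}{k+1}.
\]
\end{corollary}

\begin{proof}
Let $\bar x$ be a minimizer. Put $z=H^{1/2}(x-\bar x)$ and $c_i=H^{1/2}\mathbf e_i/\sqrt{H_{ii}}$. Then $\|c_i\|=1$, $\ip{c_i}z=\partial_iP(x)/\sqrt{H_{ii}}$ and $\|z\|^2=2(P(x)-P^*)$. A step in coordinate $i$ projects $z$ onto $c_i^\perp$. Apply Theorem~\ref{thm:quad}.
\end{proof}

Coordinate steps on a non-quadratic function need not be nonexpansive in a fixed norm, and our results do not cover them.

\subsection{Residual rates under error bounds}

\begin{corollary}\label{cor:restart}
Suppose that the sampling is i.i.d., and put $h_j=\E\dist^2(x^j,F)$. For $0\le j\le k$, the upper bounds on $a_k$ in Theorems~\ref{thm:grad}, \ref{thm:quad} and~\ref{thm:gen}(i) remain valid with $R^2$ replaced by $h_j$ and with $k$ replaced by $k-j$ on the right side.
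\end{corollary}

\begin{proof}
Condition on $x^j$ and apply the theorems to the remaining steps.
\end{proof}

Every rate for $h_k$, in particular each of those obtained from error bounds in \cite{YJLY}, therefore yields a rate for the residual. For gradient-type operators and fixed $\beta$, it is $a_k=O(h_{\lfloor k/2\rfloor}\log^2k/k)$.

\begin{example}[H\"olderian error bounds]\label{ex:holder}
Consider gradient-type operators with i.i.d.\ sampling. Suppose that, for some $c>0$ and $\theta\in(0,1)$,
\[
\dist^2(x,F)\le c\,\big(\E\|r_{i_0}(x)\|^2\big)^\theta\qquad\text{whenever }\|x-x^*\|\le R .
\]
Jensen's inequality gives $a_k\ge(h_k/c)^{1/\theta}$, and Lemma~\ref{lem:basic}(i) gives $h_{k+1}\le h_k-\gamma a_k$. This leads to the known rate $h_k=O(k^{-\theta/(1-\theta)})$; see \cite{YJLY}. Corollary~\ref{cor:restart} now gives
\[
a_k=O\big(k^{-1/(1-\theta)}\log^2k\big).
\]
Whenever $h_k$ has the exact order $k^{-\theta/(1-\theta)}$, the lower bound $a_k\ge(h_k/c)^{1/\theta}$ shows that this exponent is optimal.
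\end{example}

\subsection{Forgetting in continual learning}

In the model of \cite{EMWSS,ELSSKSS}, a learner meets tasks in random order and projects its parameters onto the solution set $C_i$ of the current task. The sets have a common point. For linear regression they are affine, and the squared loss of a task with data matrix $X_i$ is at most $\|X_i\|^2\dist^2(x,C_i)$. Forgetting is the mean loss on the tasks already seen. We use the leave-one-out reduction from forgetting to the residual; compare \cite{ELSSKSS}.

\begin{corollary}\label{cor:forget}
Let the $C_i$ be closed convex sets with a common point, sampled with or without replacement. Then, for $k\ge1$,
\[
\frac1k\sum_{s=0}^{k-1}\E\dist^2(x^k,C_{i_s})\le\frac{\big(2+2(2+\log_2k)^2\big)R^2}k .
\]
If the sets are affine, the right side can be replaced by $8R^2/k$.
\end{corollary}

\begin{proof}
Let $x^{k,s}$ be the $k$-th iterate with step $s$ deleted. By nonexpansiveness,
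\[
\dist(x^k,C_{i_s})\le\dist(x^{k,s},C_{i_s})+\|x^{s+1}-x^s\| .
\]
By exchangeability, $(x^{k,s},i_s)$ has the law of $(x^{k-1},i_{k-1})$. Hence $\E\dist^2(x^k,C_{i_s})\le2a_{k-1}+2a_s$. Average over $s$ and use $\sum_sa_s\le R^2$, together with Theorem~\ref{thm:grad} or Theorem~\ref{thm:quad}.
\end{proof}

\subsection{Stochastic gradient descent without interpolation}

Under interpolation, Example~\ref{ex:classes} and \eqref{eq:grad-u} give the last-iterate rate $O(LR^2\log^3k/k)$ for every fixed $\eta L\in(0,2)$. The method also tolerates noise at the solution. In that setting, the bound of \cite{ASSK} carries a factor $k^{\eta L/2}$ in both of its terms. We replace that factor by powers of $\log k$.

\begin{theorem}\label{thm:sgd}
Let the losses $\ell_i$ be convex and $L$-smooth, let the indices be i.i.d., and let $\ell=\E\ell_{i_0}$ be finite. Suppose that $x^*$ satisfies $\E\nabla\ell_{i_0}(x^*)=0$ and $\sigma^2:=\E\|\nabla\ell_{i_0}(x^*)\|^2<\infty$. For $0<\eta\le1/L$, the iteration $x^{t+1}=x^t-\eta\nabla\ell_{i_t}(x^t)$ satisfies
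\[
\E\ell(x^k)-\ell(x^*)\le\big(2+\lambda_k+5\eta L\lambda_k(2+\lambda_k)^2\big)\Big(\frac{\|x^0-x^*\|^2}{\eta(k+1)}+3\eta\sigma^2\Big).
\]
\end{theorem}

\begin{proof}
By scaling, we may assume $L=1$. Write $\beta=\eta\le1$ and $R=\|x^0-x^*\|$. Put
\[
\xi_i=\nabla\ell_i(x^*),\qquad f_i(x)=\ell_i(x)-\ell_i(x^*)-\ip{\xi_i}{x-x^*}.
\]
The $f_i$ satisfy Assumption~\ref{as:grad}, and the update is $x^{t+1}=S_{i_t}(x^t)-\beta\xi_{i_t}$. The iterates are square integrable by induction. Define $a_t$ and $u_t$ from the $f_i$ as before, so that $u_t=\E\ell(x^t)-\ell(x^*)$. Proposition~\ref{prop:shift} still holds, since the terms $\beta\xi_i$ cancel between the two coupled runs.

Fix $x$ and $y$, and let $i$ be a fresh index. Write $p=\nabla f_i(x)$, $q=\nabla f_i(y)$ and $x^+=x-\beta(p+\xi_i)$. Since $\E\xi_i=0$ and $2\beta^2\ip p{\xi_i}\le\frac\beta2\|p\|^2+2\beta^3\|\xi_i\|^2$, inequality \eqref{eq:onestep} gives
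\[
\E\|x^+-y\|^2-\|x-y\|^2\le\beta\,\E\Big[2f_i(y)-2f_i(x)+\tfrac32\|p\|^2-\|p-q\|^2\Big]+3\beta^2\sigma^2 .
\]
For $y=x^*$, the bracket is at most $-f_i(x)$. For general $y$, it is at most
\[
2f_i(y)+\tfrac12\|p\|^2-\|p-q\|^2\le2f_i(y)+\|q\|^2\le4f_i(y).
\]

Put $U=R^2/(\beta(k+1))+3\beta\sigma^2$. The first bound gives $\sum_{t=0}^ku_t\le(k+1)U$, so $u_s\le2U$ for some $s\le k/2$. The second bound, with $y=x^s$, then gives
\[
\E\|x^{s+h}-x^s\|^2\le h(8\beta U+3\beta^2\sigma^2)\le9\beta Uh .
\]
As $\gamma\ge\beta$ and $a_t\le2u_t$, Proposition~\ref{prop:shift} and Lemma~\ref{lem:dyadic} with $B=3\sqrt U$ yield $a_k\le\frac94(2+\lambda_k)^2U$.

The same argument applies at each time $t\in[k/2,k]$, where the corresponding value of $U$ is at most twice the present one. For these $t$,
\[
\E\|\nabla\ell_{i_t}(x^t)\|^2\le2a_t+2\sigma^2\le A:=9(2+\lambda_k)^2U+2\sigma^2 .
\]
Inequality \eqref{eq:regret}, written for the $\ell_i$, verifies the hypothesis of Lemma~\ref{lem:suffix} with $D=\beta A/2$. Hence $u_k\le2U+\beta\lambda_kA/2$. Since $\beta\sigma^2\le U/3$, the stated bound follows.
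\end{proof}

\end{document}
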